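\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{hthm}{Hamilton's theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title[The symplectic cone of $E(n)$ is dense]{An elementary proof that the symplectic cone of $E(n)$ is dense in the positive cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamilton proved that symplectic classes are dense in the positive cone of the elliptic surface $E(n)$ when $n$ is even, and in a smaller cone when $n$ is odd. We give a short proof of density in the whole positive cone for every $n\geq 2$. It uses the K\"ahler classes of a double cover of $\CP^1\times\CP^1$, Dehn twists in explicit spheres, and Fourier series on a torus. It needs no inflation, no symplectic sums, and no description of the image of the diffeomorphism group.
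\end{abstract}

\maketitle

\section{Introduction}

Let $M=E(n)$, $n\geq 2$, be the simply connected minimal elliptic surface without multiple fibres and with Euler number $12n$, with its complex orientation. We identify $H_2$ and $H^2$ by Poincar\'e duality. Let $f$ be the fibre class, so that $c_1(M)=(2-n)f$. Let
\[
\cP=\{a\in H^2(M;\R): a^2>0\},
\]
and let $\cC\subset\cP$ be the set of classes of symplectic forms inducing the orientation. The set $\cC$ is open, because nondegeneracy is an open condition. It is invariant under nonzero scalars and under orientation preserving diffeomorphisms.

\subsection*{Previous results}
Li \cite{Li} determined $\cC$ for the K3 surface $E(2)$. For $n\geq3$ his conjecture \cite[Question 4.9]{Li} says that $\cC=\{a\in\cP: a\cdot f\neq0\}$. The main theorem of \cite{H} is the following.

\begin{hthm}
Let $n\geq 3$, and let $a\in\cP$ satisfy $a\cdot c_1(M)\neq 0$. If $n$ is odd, assume also that $a^2>(a\cdot f)^2$. Then $a\in\overline{\cC}$.
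\end{hthm}

Hamilton starts from a symplectic sum, perturbs intersecting Lagrangian surfaces to make them symplectic, and inflates along four surfaces. He then moves a given class into the resulting region by rational approximation. This step uses Wall's transitivity theorem \cite{W} and the theorem of Friedman--Morgan and L\"onne \cite{FM,Lo} that every isometry of $H_2(M;\Z)$ of spinor norm one fixing $f$ is induced by a diffeomorphism.

The strongest result I know of is in a preprint of Dorfmeister and Li \cite{DL}. They obtain Li's conjecture for $E(n)$ as part of a description of the symplectic cones of a large class of elliptic surfaces. Their paper has more than fifty pages. It uses L\"onne's theorem, a reduction of classes by lattice automorphisms, relative symplectic cones, symplectic sums and inflation.

\subsection*{What is new}
The contribution of this note is a short proof of the following theorem. For $c>0$ put
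\[
Q_c=\{a\in H^2(M;\R): a\cdot f=1,\ a^2=c\}.
\]
We will see that $Q_c$ is diffeomorphic to a Euclidean space.

\begin{thm}\label{main}
Let $n\geq2$. For every $c>0$, the set $\cC\cap Q_c$ has full measure in $Q_c$. Consequently $\cP\subset\overline{\cC}$.
\end{thm}

This contains Hamilton's theorem, without the extra hypothesis for odd $n$. So it also gives his Conjecture~2 for all $E(n)$. It does not give the exact cone as in \cite{DL}.

The proof uses none of the tools listed above. Each $Q_c$ contains an obvious K\"ahler class (Lemma~\ref{kahler}). Dehn twists in explicit spheres (Lemma~\ref{spheres}) act on $Q_c$ by affine reflections, and the group they generate is ergodic (Lemma~\ref{ergodic}). So the nonempty invariant open set $\cC\cap Q_c$ has full measure.

Spreading symplectic classes by diffeomorphisms is also the strategy of \cite{H}. The idea of combining openness with an ergodic action of diffeomorphisms comes from work on tori and hyperk\"ahler manifolds \cite{AV,EV}. The spheres are the usual matching spheres of a Lefschetz fibration (see \cite{AMP}). The Fourier argument is the classical ergodicity test for automorphisms of a torus \cite{Ha}.

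\section{Standard facts}

We use the following three textbook facts.

\medskip\noindent
\textbf{(A) The topology of $E(n)$} (\cite{Mo}, \cite[\S\S3.1, 8.1, 8.2]{GS}).
Every genus one Lefschetz fibration over $S^2$ with $12n$ singular fibres, each irreducible with one node, is isomorphic to $E(n)$ as an oriented smooth fibration. It has a smooth section, whose class we call $s$, and $(b^+,b^-)=(2n-1,10n-1)$.

The complement $N$ of an open tubular neighbourhood of a regular fibre is obtained from $T^2\times D^2$ by attaching $12n$ two-handles along circles $\gamma_i\times\{p_i\}$. Here $p_1,\dots,p_{12n}$ lie in cyclic order on $\partial D^2$, and
\[
\gamma_i=S^1\times\{1\}\ \text{ for odd } i,\qquad
\gamma_i=\{1\}\times S^1\ \text{ for even } i.
\]
Each handle has framing $-1$ relative to the framing given by the fibre.

\medskip\noindent
\textbf{(B) The Picard--Lefschetz formula} (see \cite[Ch.~III, Prop.~2.4]{FM88}).
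If $r$ is the class of a smoothly embedded sphere and $r^2=-2$, then the reflection $a\mapsto a+(a\cdot r)r$ is induced by an orientation preserving diffeomorphism, the Dehn twist in that sphere.

\medskip\noindent
\textbf{(C) Ampleness} (\cite[Prop.~1.2.13]{La}).
The pullback of an ample line bundle by a finite morphism of projective varieties is ample.

\section{Three lemmas}

\begin{lem}\label{kahler}
For every $c>0$, the set $Q_c$ contains a K\"ahler class.
\end{lem}

\begin{proof}
We use the well-known model of $E(n)$ as the double cover of $\CP^1\times\CP^1$ branched along a generic curve of bidegree $(2n,4)$. To recall why this is $E(n)$, project to the first factor. The fibre over $z$ is the genus one curve $w^2=P_z(u,v)$, where $P_z$ is a binary quartic with generic coefficients of degree $2n$ in $z$. The discriminant of a quartic has degree $6$ in the coefficients, so that of $P_z$ has $12n$ simple zeros. Each gives an irreducible fibre with one node, and (A) applies.

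Let $g$ be the fibre class of the projection to the second factor. Then $f^2=g^2=0$ and $f\cdot g=2$. By (C), the class $kf+lg$ is K\"ahler for all integers $k,l>0$. K\"ahler classes form a convex cone, so the same holds for all real $k,l>0$. The class $\frac12(cf+g)$ lies in $Q_c$.
\end{proof}

Write $f^\perp=\{x\in H_2(M;\Z):x\cdot f=0\}$ and $m=12n-2$.

\begin{lem}\label{spheres}
There are classes $r_1,\dots,r_m\in f^\perp$ such that
\begin{enumerate}
\item $r_i$ and $r_i+f$ are represented by embedded spheres of square $-2$;
\item $r_i\cdot r_{i+1}=\pm1$ for $1\leq i<m$;
\item $f,r_1,\dots,r_m$ generate $f^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell_i\subset D^2$ be the chord from $p_i$ to $p_{i+2}$, and let $D_i$ be the core of the $i$th handle. Since $\gamma_i=\gamma_{i+2}$, the union
\[
S_i=D_i\cup(\gamma_i\times\ell_i)\cup D_{i+2}
\]
is an embedded sphere in $N$. Orient it and let $r_i$ be its class. It misses a fibre, so $r_i\in f^\perp$.

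(1) Push the annulus $\gamma_i\times\ell_i$ off itself in the fibre direction. Each of the two cores then contributes its framing $-1$ to the self-intersection, so $r_i^2=-2$. Now change the annulus: as $z$ runs along $\ell_i$, translate the circle $\gamma_i\subset T^2\times\{z\}$ once around the other circle factor of $T^2$. The new annulus is embedded, has the same boundary, and sweeps out $T^2$ once. For the appropriate direction of translation, capping it with the same cores gives a sphere in the class $r_i+f$. This class also has square $-2$.

(2) The chords $\ell_i,\ell_{i+1}$ cross once, and so do the circles $\gamma_i,\gamma_{i+1}$. Hence $S_i$ and $S_{i+1}$ meet transversely in exactly one point.

(3) Collapsing $T^2\times D^2$ to $T^2$ shows that $N$ is homotopy equivalent to $T^2$ with the cells $D_i$ attached along the circles $\gamma_i$. The cellular $2$-cycles are generated by $T^2$ and the differences $D_i-D_{i+2}$. So $H_2(N;\Z)$ is generated by the fibre and the spheres $S_i$. In the exact sequence
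\[
H_2(N;\Z)\longrightarrow H_2(M;\Z)\longrightarrow H_2(M,N;\Z)\cong\Z
\]
the second map is intersection with $f$. So the image of the first is $f^\perp$.
\end{proof}

\begin{lem}\label{ergodic}
Let $\Lambda$ be an indefinite integral lattice generated by vectors $e_1,\dots,e_m$ with $e_i^2=-2$ and $e_i\cdot e_{i+1}\neq0$. Let $U\subset\Lambda_\R=\Lambda\otimes\R$ be a nonempty open set that is invariant under the translations $x\mapsto x+e_i$ and the reflections $\rho_i(x)=x+(x\cdot e_i)e_i$. Then $U$ has full measure.
\end{lem}

\begin{proof}
Let $G$ be the group generated by the $\rho_i$. We first show that every nonzero $\xi\in\operatorname{Hom}(\Lambda,\Z)$ has an infinite $G$-orbit. If the orbit is finite, then
\[
B(x,y)=\sum_{\eta\in G\xi}\eta(x)\eta(y)
\]
is a nonzero, positive semidefinite, $G$-invariant symmetric form. Since $\rho_ie_i=-e_i$, invariance gives
\[
B(x,e_i)=B(\rho_ix,-e_i)=-B(x,e_i)-(x\cdot e_i)B(e_i,e_i).
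\]
Thus $B(x,e_i)=\lambda_i\,(x\cdot e_i)$ for all $x$, where $\lambda_i=-\frac12B(e_i,e_i)$. Symmetry of $B$ and $e_i\cdot e_{i+1}\neq0$ give $\lambda_i=\lambda_{i+1}$. So $B$ is a nonzero multiple of the indefinite form of $\Lambda$, a contradiction.

The indicator function of $U$ descends to a function $u$ on the torus $\Lambda_\R/\Lambda$. The group $G$ acts on this torus by measure preserving automorphisms and fixes $u$. So the Fourier coefficients $\hat u(\xi)$, $\xi\in\operatorname{Hom}(\Lambda,\Z)$, are constant on $G$-orbits. They are square summable, so $\hat u(\xi)=0$ for all $\xi\neq0$. Hence $u$ is constant almost everywhere. The constant is $1$, because $U$ is nonempty and open.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\Lambda=f^\perp/\Z f$. This lattice is isometric to the orthogonal complement of the unimodular plane spanned by $f$ and $s$. It therefore has signature $(2n-2,10n-2)$, and it is indefinite because $n\geq2$. By Lemma~\ref{spheres}, the images $e_i\in\Lambda$ of the $r_i$ satisfy the hypotheses of Lemma~\ref{ergodic}.

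Fix $c>0$. If $a\cdot f=1$, then $(a+tf)^2=a^2+2t$. So the line $a+\R f$ meets $Q_c$ in exactly one point, namely $a+\frac12(c-a^2)f$. It follows that
\[
\Phi\colon Q_c\longrightarrow\Lambda_\R,\qquad \Phi(a)=a-s \bmod \R f,
\]
is a diffeomorphism. The set $U=\Phi(\cC\cap Q_c)$ is open, and it is nonempty by Lemma~\ref{kahler}.

Let $k\in\{0,1\}$. The reflection in $r_i+kf$ fixes $f$, and it is induced by a diffeomorphism, by Lemma~\ref{spheres} and (B). So it preserves $\cC\cap Q_c$. For $x=\Phi(a)$ we have $a\cdot(r_i+kf)=x\cdot e_i+s\cdot r_i+k$. In the coordinate $x$, this reflection is therefore
\[
x\longmapsto\rho_i(x)+(s\cdot r_i+k)\,e_i .
\]
Hence
\[
\rho_i(U)+(s\cdot r_i)\,e_i\;=\;U\;=\;\rho_i(U)+(s\cdot r_i+1)\,e_i .
\]
This gives $U+e_i=U$. Since $s\cdot r_i$ is an integer, it then gives $\rho_i(U)=U$. By Lemma~\ref{ergodic}, $\cC\cap Q_c$ has full measure in $Q_c$. In particular $Q_c\subset\overline{\cC}$.

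Now let $a\in\cP$ with $a\cdot f\neq0$. Then $a/(a\cdot f)$ lies in $Q_c$ for $c=a^2/(a\cdot f)^2$. Since $\cC$ is invariant under nonzero scalars, $a\in\overline{\cC}$. Such classes are dense in $\cP$, so $\cP\subset\overline{\cC}$. \qed

\section{Two remarks}

\subsection*{Why parity plays no role}
Hamilton inflates along a surface $W$ with $W\cdot f=1$ and $W^2\geq0$. As $c_1(M)$ is characteristic, $W^2\equiv n \pmod 2$. So $W^2\geq1$ for odd $n$, and this is the source of his condition $a^2>(a\cdot f)^2$. In Lemma~\ref{kahler} the role of $W$ is played by $g/2$, which has square zero for every $n$.

\subsection*{The forms can be chosen to tame complex structures}
Let $J$ be the complex structure of the double cover. Consider the classes of closed forms that tame $\phi^*J$ for some orientation preserving diffeomorphism $\phi$. They form an open, diffeomorphism invariant subset of $\cC$ that contains the classes of Lemma~\ref{kahler}. The proof of full measure used no other property of $\cC$. So almost every class in $Q_c$ is represented by a symplectic form taming a complex structure isomorphic to $J$. Since $-\omega$ tames $-J$ whenever $\omega$ tames $J$, the integrable tamed cone of $E(n)$, in the terminology of \cite{LN}, is also dense in $\cP$.

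\begin{thebibliography}{99}

\bibitem{AV} E.~Amerik, M.~Verbitsky, \emph{Teichm\"uller space for hyperk\"ahler and symplectic structures}, J. Geom. Phys. \textbf{97} (2015), 44--50.

\bibitem{AMP} D.~Auroux, V.~Mu\~noz, F.~Presas, \emph{Lagrangian submanifolds and Lefschetz pencils}, J. Symplectic Geom. \textbf{3} (2005), 171--219.

\bibitem{DL} J.~G.~Dorfmeister, T.-J.~Li, \emph{Symplectic classes on elliptic surfaces with positive Euler number}, arXiv:2507.20940 (2025).

\bibitem{EV} M.~Entov, M.~Verbitsky, \emph{Unobstructed symplectic packing for tori and hyper-K\"ahler manifolds}, J. Topol. Anal. \textbf{8} (2016), 589--626.

\bibitem{FM88} R.~Friedman, J.~W.~Morgan, \emph{On the diffeomorphism types of certain algebraic surfaces.~I}, J. Differential Geom. \textbf{27} (1988), 297--369.

\bibitem{FM} R.~Friedman, J.~W.~Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

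\bibitem{GS} R.~E.~Gompf, A.~I.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Ha} P.~R.~Halmos, \emph{On automorphisms of compact groups}, Bull. Amer. Math. Soc. \textbf{49} (1943), 619--624.

\bibitem{H} M.~J.~D.~Hamilton, \emph{The closure of the symplectic cone of elliptic surfaces}, arXiv:1210.1135 (2012).

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Li} T.-J.~Li, \emph{The space of symplectic structures on closed $4$-manifolds}, AMS/IP Stud. Adv. Math. 42 (2008); arXiv:0805.2931.

\bibitem{LN} T.-J.~Li, S.~Ning, \emph{The spaces of K\"ahler and holomorphically tamed symplectic forms on closed $4$-manifolds}, arXiv:2607.18778 (2026).

\bibitem{Lo} M.~L\"onne, \emph{On the diffeomorphism groups of elliptic surfaces}, Math. Ann. \textbf{310} (1998), 103--117.

\bibitem{Mo} B.~Moishezon, \emph{Complex surfaces and connected sums of complex projective planes}, Lecture Notes in Math. 603, Springer, 1977.

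\bibitem{W} C.~T.~C.~Wall, \emph{On the orthogonal groups of unimodular quadratic forms}, Math. Ann. \textbf{147} (1962), 328--338.

\end{thebibliography}

\end{document}
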